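\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\A}{{\rm A}}
\newcommand{\D}{{\rm D}}
\newcommand{\F}{{\rm F}}
\newcommand{\W}{{\rm W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{titlepage}
\vspace*{10mm}
\begin{center}
{\LARGE The ground state of the noncommutative\\[2mm] Chern-Simons cascade}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{15mm}

\begin{abstract}
The classical ground state of euclidean Yang-Mills matrix theory with an
arbitrary cascade of noncommutative Chern-Simons terms is determined, in every
odd dimension $d$ and for every matrix size $N$, without any ansatz. The action
is bounded below exactly when no Chern-Simons term other than the cubic one
survives. Its minimum is then $-\lambda^4 N(N^2-1)/24$, with $\lambda$ the
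largest cubic coupling, and is reached only on irreducible fuzzy two-spheres.
The proof gives a sharp isoperimetric inequality for hermitian matrices. For
$d=3$ all local minima are listed, and all consist of spheres. For $d\ge 9$ an
infinite family of local minima is found which do not.
\end{abstract}
\end{titlepage}

\section{Introduction}

Chern-Simons actions take a very simple form in noncommutative gauge theory.
Let $D_\mu$, $\mu=0,\dots,2n$, be the hermitian covariant derivatives in
$d=2n+1$ dimensions, and define
\be
\D = D_\mu dx^\mu ~,~~~ F_{\mu\nu}=-i[D_\mu,D_\nu] ~,~~~
\F=-i\D^2=\tfrac12 F_{\mu\nu}dx^\mu dx^\nu .
\ee
Polychronakos \cite{P} showed that the trace of $\D^{2n+1}$ reproduces the
Chern-Simons action together with a cascade of lower-dimensional ones, each
completed by powers of the constant noncommutativity two-form $\omega$. Every
member of the cascade is a linear combination of the real quantities $I_k$,
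$k=0,\dots,n$, defined by
\be
\omega^{n-k}\,\tr(\D\F^k)= I_k \, dx^0\cdots dx^{2n} .
\ee
The general Yang-Mills action with such terms is therefore
\be
S=\tfrac12 E-\sum_k g_k I_k ~,~~~~ E=\sum_{\mu<\nu}\tr F_{\mu\nu}^2 .
\label{S}
\ee

It was pointed out in \cite{P} that these terms change the vacuum. The example
given was $d=3$, where representations of $SU(2)$ (fuzzy spheres) solve the
equations of motion; see also \cite{M,ARS}. This does not decide whether $S$
has a minimum, or where it lies. The difficulty is that $E$ vanishes along
noncompact valleys of commuting matrices, while $I_k$ contains an
undifferentiated $\D$, which is large there.

We shall settle this question for hermitian $N\times N$ matrices, for all
$N\ge2$, all odd $d$ and all couplings. The ground state is found in sections 3
and 4. Sections 5 and 6 deal with the other vacua. By a vacuum we mean a local
minimum of $S$, with flat directions allowed. The metric is euclidean and the
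analysis is classical.

\section{Matrix gauge theory}

We write $\la A,B\ra=\tr A^\dagger B$ and $\|A\|^2=\la A,A\ra$, with a sum over
components when $A$ and $B$ are tuples of matrices. The form $\omega$ is real
and of rank $2n$, and a rotation brings it to
$\sum_{a=1}^n\omega_a dx^{2a-1}dx^{2a}$.

Cyclicity of the trace gives $\tr\D^{2k}=0$ for $k\ge1$. So $E$ and all $I_k$
with $k\ge1$ are invariant under the translations $D_\mu\to D_\mu+c_\mu$. The
term $I_0\propto\tr D_0$ is a linear potential for the decoupled center of
mass. It vanishes if the matrices are taken traceless and makes $S$ unbounded
otherwise, and we drop it.

Let $\D'=\D-D_0dx^0$. Since $\omega$ does not contain $dx^0$, only the part
\be
(2k+1)\,dx^0\,\tr (D_0\D'^{\,2k})
\label{part}
\ee
of $\tr\D^{2k+1}$ contributes to $I_k$. In terms of
$Z_a=D_{2a-1}+iD_{2a}$ the cubic term is then
\be
g_1I_1=2\,\tr D_0M ~,~~~~
M=\sum_a\lambda_aF_{2a-1,2a}=\tfrac12\sum_a\lambda_a[Z_a,Z_a^\dagger] ,
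\label{M}
\ee
with $\lambda_a$ proportional to $g_1/\omega_a$. Reflecting $D_{2a}$ if
necessary, we take $\lambda_a\ge0$. In (\ref{M}) we may also allow some of the
$\lambda_a$ to vanish, which includes the dielectric potential of \cite{M}
with all nine of its matrices.

We split $E=E_0+E'$, where
\be
E_0=\sum_{\mu}\|F_{0\mu}\|^2=\sum_a\|[D_0,Z_a]\|^2 .
\ee
To rewrite $E'$, note that
$\|[Z_1,Z_2]\|^2=\|F_{13}-F_{24}\|^2+\|F_{14}+F_{23}\|^2$, while $\tr\D^4=0$
gives $\tr(F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23})=0$. Using this for each
pair of planes we obtain the standard K\"ahler identity
\be
E'=\Big\|\sum_aF_{2a-1,2a}\Big\|^2+\sum_{a<b}\|[Z_a,Z_b]\|^2 .
\label{K}
\ee
Reflections leave $E'$ unchanged, so $\|\sum_a\pm F_{2a-1,2a}\|^2\le E'$ for
every choice of signs. By convexity of the norm,
\be
\|M\|^2\le\lambda^2E' ~,~~~~ \lambda\equiv\max_a\lambda_a .
\label{ME}
\ee

\section{Selection of the ground state}

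Consider first the action with only the cubic term,
\be
S=\tfrac12(E_0+E')-2\,\tr D_0M ~,~~~~\lambda>0 .
\label{S3}
\ee
Let $J_3$ and $J_+=J_1+iJ_2$ be the generators of the $N$-dimensional
irreducible representation of $SU(2)$, and put
$r^2=\tr J_3^2=N(N^2-1)/12$. Our main result is the following.

\medskip\noindent
{\it For all hermitian $N\times N$ matrices, the action (\ref{S3}) satisfies
\be
S\ \ge\ -\frac{\lambda^4}{24}\,N(N^2-1) .
\label{bound}
\ee
Equality holds if and only if, up to a unitary transformation,
\be
D_0=\lambda J_3+c_0 ~,~~~~ Z_a=\lambda v_aJ_++c_a ,
\label{gs}
\ee
where $c_0,c_a$ are numbers and $v\in\mathbb C^n$ is a unit vector with $v_a=0$
whenever $\lambda_a<\lambda$.}
\medskip

The sphere thus lies along the commutative direction and the planes of largest
noncommutativity $1/|\omega_a|$. The remaining dimensions cannot be used to
lower the action.

To prove (\ref{bound}), rescale the matrices so that $\lambda=1$. We shall
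slice the configuration along $D_0$. Diagonalize $D_0$, with eigenvalues
$x_1\ge\dots\ge x_N$. For $s=1,\dots,N-1$ let $P_s$ be the projector on the
first $s$ states, and define
\be
\delta_s=x_s-x_{s+1}\ge0 ~,~~~~ K_s=P_s-\frac sN ~,~~~~ m_s=\tr K_sM .
\ee
Since $M$ is traceless,
\be
\tr D_0M=\sum_s\delta_sm_s .
\label{slice}
\ee
Only matrix elements that cross the cut contribute to $m_s$:
\be
2m_s=\sum_a\lambda_a\sum_{i\le s<j}\big(|Z_{a,ij}|^2-|Z_{a,ji}|^2\big)
\ \le\ \sum_a\sum_{i\le s<j}\big(|Z_{a,ij}|^2+|Z_{a,ji}|^2\big)\equiv w_s .
\label{mw}
\ee
For $i<j$ we have $(x_i-x_j)^2\ge\sum_{i\le s<j}\delta_s^2$, and therefore
\be
E_0=\sum_a\sum_{i,j}(x_i-x_j)^2|Z_{a,ij}|^2\ \ge\ \sum_s\delta_s^2w_s .
\label{Ew}
\ee
Let $\Sigma$ be the set of cuts with $m_s>0$, and let
$K=\sum_{s\in\Sigma}K_s$. For $s\le t$ we have $\tr K_sK_t=s(N-t)/N>0$, and the
sum of all the $K_s$ is $J_3$. Hence
\be
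\|K\|\le r ,
\label{Kr}
\ee
with equality only if $\Sigma$ contains every cut. The cuts outside $\Sigma$
contribute nonnegative terms to the first line below, so
\begin{align}
2S&\ \ge\ \|M\|^2+\sum_s(\delta_s^2w_s-4\delta_sm_s)\nonumber\\
&\ \ge\ \|M\|^2+2\sum_{s\in\Sigma}m_s(\delta_s^2-2\delta_s)\nonumber\\
&\ =\ \|M-K\|^2+2\sum_{s\in\Sigma}m_s(\delta_s-1)^2-\|K\|^2\ \ge\ -r^2 .
\label{chain}
\end{align}
This is (\ref{bound}).

Suppose now that equality holds. The last line of (\ref{chain}) gives
$M=K=J_3$ and $\delta_s=1$ for all $s$, so $D_0=J_3+c_0$. Equality in
(\ref{Ew}) makes every $Z_a$ tridiagonal. Equality in (\ref{mw}) removes the
elements below the diagonal, and also those above it when $\lambda_a<1$. We
are left with the vectors
\be
t_s=(Z_{a,ss})_{a=1}^n ~,~~~~ u_s=(Z_{a,s\,s+1})_{a=1}^n ~,~~~~
|u_s|^2=2m_s=s(N-s) .
\ee
The $Z_a$ with $\lambda_a<1$ are diagonal, so $M=\sum_aF_{2a-1,2a}$. Equality
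in (\ref{ME}), together with (\ref{K}), then gives $[Z_a,Z_b]=0$. The
$(s,s+2)$ and $(s,s+1)$ elements of this relation, and the vanishing of
$M_{s\,s+1}$, read respectively
\be
u_s\wedge u_{s+1}=0 ~,~~~~ (t_{s+1}-t_s)\wedge u_s=0 ~,~~~~
(t_{s+1}-t_s)^\dagger u_s=0 .
\ee
As $u_s\ne0$, the last two imply that all $t_s$ are equal. The first implies
$u_s=e^{i\varphi_s}\sqrt{s(N-s)}\,v$ for a single unit vector $v$. A diagonal
unitary transformation removes the phases and gives (\ref{gs}). Conversely,
(\ref{gs}) has $E_0=2r^2$ and $E'=\tr D_0M=r^2$, so $S=-r^2/2$. This completes
the proof.

The bound has a scale invariant form. Applying the Cauchy-Schwarz inequality
to (\ref{slice}), and reversing $D_0$ if the trace is negative, we get
\be
(\tr D_0M)^2\le\Big(\sum_{s\in\Sigma}\delta_s^2m_s\Big)\,\tr KM
\le\frac r2\,E_0\sqrt{E'} .
\ee
Take $n=1$ and $(D_0,D_1,D_2)=(A,tB,C/t)$, and minimize over $t$. We find that
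{\it any three hermitian $N\times N$ matrices satisfy}
\be
\big|\tr A[B,C]\big|^2\ \le\ \sqrt{\frac{N(N^2-1)}{12}}\;
\|[A,B]\|\;\|[B,C]\|\;\|[C,A]\| ,
\label{iso}
\ee
with equality for $J_1,J_2,J_3$. If the matrices are viewed as a fuzzy
surface, the trace is the enclosed volume and the commutators are the
components of the area element. So (\ref{iso}) is an isoperimetric inequality,
with the best constant for each $N$.

The proof of the bound also applies when the $iD_\mu$ lie in any compact
semisimple Lie algebra of matrices. Take $K_s$ to be the fundamental
coweights, which have nonnegative inner products, and conjugate $D_0$ to
$\sum_s\delta_sK_s$ with $\delta_s\ge0$. Let $Z_a^\alpha$ be the component of
$Z_a$ along the root $\alpha$, and put
$w_s=\sum_{a,\alpha}|\alpha(K_s)|\,\|Z_a^\alpha\|^2$. For each root the
$\alpha(K_s)$ are integers of one sign, so $2m_s\le w_s$ and
$E_0\ge\sum_s\delta_s^2w_s$ still hold. Then (\ref{chain}) gives
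$S\ge-\frac12\lambda^4\|\sum_sK_s\|^2$. This value is attained by the
principal $SU(2)$ subalgebra, whose Cartan generator is $\sum_sK_s$
\cite{K59}.

We remark that for $d=3$ the irreducible sphere has long been known to have
the lowest action among representations of $SU(2)$ \cite{M,ABNN}. It is
commonly stated to be the global minimum (see, {\it e.g.}, \cite{Y,H}), but we
know of no earlier proof that compares it with arbitrary matrices. Indeed,
section 2 of \cite{ABNN} describes the same action as unbounded below, which
(\ref{bound}) rules out at fixed $N$. The closest rigorous result is Phan's
classification of the local minima of a three-matrix model with a mass term
\cite{Ph}. The mass removes the valleys in that model, and the method is local;
we return to it in section 5. The sharp commutator bounds of \cite{F} involve
the norms of the matrices themselves, and so do not control the valleys.

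\section{Higher Chern-Simons terms}

We now restore the rest of the cascade.

\medskip\noindent
{\it The action (\ref{S}) is bounded below if and only if $g_k=0$ for
$2\le k\le\min(n,N-1)$. In that case it reduces to (\ref{S3}), or to $E/2$ if
$g_1=0$.}
\medskip

We use two classical facts about $N\times N$ matrices. The first is the
Amitsur-Levitzki identity $\D^{2N}=0$ \cite{AL}. It gives $I_k=0$ for
$k\ge N$, and with (\ref{bound}) proves that the condition is sufficient. The
second is that for $k<N$ the fully antisymmetrized trace of $2k+1$ hermitian
matrices is not identically zero, since these traces give the generators of
the cohomology of $U(N)$ \cite{K58}. If the condition fails, let $k\ge2$ be the
largest index below $N$ with $g_k\ne0$. Choose $D_0,\dots,D_{2k}$ with nonzero
antisymmetrized trace and set the other matrices to zero. Then $I_k\ne0$, and
$S(tD)$ is a polynomial in $t$ of odd degree $2k+1$, which is unbounded below.

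The higher terms are nevertheless controlled by the Yang-Mills action,
uniformly along the valleys. {\it For $k\ge2$,}
\be
|I_k|\le C N E^{(2k+1)/4} ,
\label{high}
\ee
{\it where $C$ depends only on $n$ and $\omega$.} We do not claim that the
power of $N$ is optimal.

By (\ref{part}) and the slicing used in (\ref{slice}), it is enough to bound
the components of $\delta_s\,\tr P_s\D'^{\,2k}$ by $CE^{(2k+1)/4}$ for each
cut. For $k\ge2$, H\"older's inequality gives
$|\tr P_s\D'^{\,2k}|\le CE^{k/2}$, which suffices if $E=0$ or
$\delta_s\le E^{1/4}$. For a larger gap put $\epsilon=2P_s-1$ and write
$\D'=\A+\W$, where $\A$ commutes and $\W$ anticommutes with $\epsilon$. The
elements of $\W$ cross the gap, so
\be
\|\W\|^2\le E/\delta_s^2\le\sqrt E .
\ee
We use the usual transgression along $\D_t=\A+t\W$. With
$\Psi_t=\sum_{l=0}^{k-1}\D_t^{2l}\,\W\,\D_t^{2(k-1-l)}$,
\be
\frac{d}{dt}\tr\epsilon\D_t^{2k}=\tr\epsilon(\D_t\Psi_t+\Psi_t\D_t)
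=\tr[\epsilon,\D_t]\Psi_t=2t\,\tr\epsilon\W\Psi_t .
\ee
At $t=0$ the trace vanishes in each block separately. Since also
$\tr\D'^{\,2k}=0$,
\be
\tr P_s\D'^{\,2k}=\int_0^1 t\,\tr(\epsilon\W\Psi_t)\,dt .
\ee
Now $\D_t^2=(\D'^{\,2})_{\rm diag}+t(\D'^{\,2})_{\rm off}+(t^2-1)\W^2$ has norm
at most $C\sqrt E$. So
\be
\delta_s\,|\tr P_s\D'^{\,2k}|\le C\delta_s\|\W\|^2E^{(k-1)/2}
\le CE^{(k+1)/2}/\delta_s\le CE^{(2k+1)/4} ,
\ee
which proves (\ref{high}).

As a consequence, {\it if $S$ contains a single Chern-Simons term $I_k$ with
$k\ge2$, its vacua are exactly the commuting matrices.} These are local minima
because (\ref{high}) gives $S\ge E/4$ for small $E$. At any other solution,
stationarity under $D\to tD$ requires $2E=(2k+1)g_kI_k$, and then
\be
\frac{d^2}{dt^2}S(tD)\Big|_{t=1}=(6-4k)E<0 .
\ee
In particular, for $d\ge5$ the term $\tr\D^d$ of \cite{P} creates no new
finite-dimensional vacuum by itself. The instability of the fuzzy four-sphere
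studied in \cite{S4} is a special case.

\section{Vacua in three dimensions}

For $d=3$ all the vacua can be listed. We set $\lambda=1$ and write $J_0$ for
$J_3$.

\medskip\noindent
{\it Up to unitary transformations, the local minima of (\ref{S3}) are exactly
the sums of translated spheres $D_\mu=\bigoplus_i(J^{(j_i)}_\mu+c_{i\mu})$, of
spins $j_i\ge0$, in which the distance $c$ between the centers of any two
spheres, of spins $j$ and $j'$, obeys}
\be
c<p_--\sqrt{p_-} ~~~{\it or}~~~ c>p_++\sqrt{p_+} ~,~~~~~ p_\pm=|j\pm j'|+1 .
\label{dist}
\ee

For hermitian triples define
$(X\circ Y)_\mu=-\frac i2\epsilon_{\mu\nu\rho}[X_\nu,Y_\rho]$. The form
$\la X\circ Y,Z\ra$ is totally symmetric. With $B=D\circ D$ the action is
$\frac12\|B\|^2-\frac23\la D,B\ra$, and the equation of motion is
$D\circ B=B$. The part of $S(D+Y)$ quadratic in $Y$ is
\be
Q(Y)=2\|D\circ Y\|^2+\la B-2D,Y\circ Y\ra .
\ee
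Let $\nabla_\mu=[D_\mu,\,\cdot\,]$ and $\nabla\!\cdot Y=\nabla_\mu Y_\mu$. The
$\nabla_\mu$ are self-adjoint, and commuting two of them gives
$\la\nabla_\mu Y_\nu,\nabla_\nu Y_\mu\ra=\|\nabla\!\cdot Y\|^2-2\la B,Y\circ Y\ra$.
Hence
\be
4\|D\circ Y\|^2+\|\nabla\!\cdot Y\|^2=\|\nabla Y\|^2+2\la B,Y\circ Y\ra .
\label{W}
\ee

At a solution consider $C=D-B$. The equation of motion says $D\circ C=0$, and
the Jacobi identity gives $\nabla\!\cdot C=0$. Therefore, by (\ref{W}),
\be
Q(C)=\la B,C\circ C\ra=-\tfrac12\|\nabla C\|^2 .
\ee
At a local minimum every $C_\mu$ must then commute with every $D_\nu$, and so
with every $B_\nu$ and $C_\nu$. It follows that $B\circ B=D\circ D=B$. Thus $B$
is a representation of $SU(2)$, and $D=B+C$ is a sum of translated spheres.

It remains to decide which sums are minima. The form $Q$ is unchanged when a
gauge direction is added to $Y$, and $\nabla\!\cdot Y=0$ defines the orthogonal
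complement of the gauge directions. So $Q$ has a negative mode exactly when
\be
2Q(Y)+\|\nabla\!\cdot Y\|^2=\|\nabla Y\|^2-4\la Y,C\circ Y\ra
\label{gf}
\ee
has one. On the block joining two spheres $\nabla_\mu=L_\mu+c_\mu$, where
$c_\mu$ is their separation and $L_\mu$ contains the spins
$\ell=|j-j'|,\dots,j+j'$. The operator $4\,C\circ$ acts only on the vector
index, with eigenvalues $0,\pm2c$. The eigenvalues of (\ref{gf}) are thus
\be
\ell(\ell+1)+2c(m+\sigma)+c^2 ~,~~~~ m=-\ell,\dots,\ell ~,~~~\sigma=0,\pm1 .
\ee
For given $\ell$ the lowest is $(c-p)^2-p$, with $p=\ell+1$. The intervals
$|c-p|<\sqrt p$ for consecutive $p$ overlap, and their union is
$p_--\sqrt{p_-}<c<p_++\sqrt{p_+}$.

Inside this range there is a negative mode. At an endpoint, an arbitrarily
small translation of one sphere gives an unstable solution with the same
action, so there is no local minimum there either. If (\ref{dist}) holds for
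all pairs, the only zero modes of (\ref{gf}) are the $\ell=0$ modes of the
diagonal blocks. These translate the individual spheres and generate exact
solutions of equal action. On the slice $\nabla\!\cdot Y=0$ the Hessian is
positive transversally to this family, so we have a local minimum.

The test variation $D-B$ is the massless version of the one used by Phan
\cite{Ph}, and is a matrix analog of the variation by which Barbosa and
do Carmo showed that stable closed surfaces of constant mean curvature are
spheres \cite{BC}. The instability of intersecting fuzzy spheres is also known
\cite{JMWY,ABN}. This section combines these ingredients into a complete list
for the model of \cite{P}.

\section{New vacua in higher dimensions}

We finally show that the cubic term of the cascade also has vacua that are not
made of spheres. Take all $\lambda_a=1$ in (\ref{S3}), and consider the
first-order equations
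\be
[D_0,Z_a]=Z_a ~,~~~~ [Z_a,Z_b]=0 ~,~~~~ \sum_a[Z_a,Z_a^\dagger]=2D_0 .
\label{first}
\ee
For $n=1$ these are the $SU(2)$ relations. Let $D_0=H$, $Z_a=\bar Z_a$ be an
irreducible solution. The eigenvalues of $H$ differ by integers, since
otherwise their classes modulo one would split the solution. Any matrix $X$ is
then a sum of components $X^{(m)}$ of integer weight, $[H,X^{(m)}]=mX^{(m)}$.

Such a solution makes $\mathbb C^N$ a graded module over the polynomials in
$n$ variables, with $H$ equal to the degree minus the mean degree. King's
theorem \cite{Ki} states that a representation of a quiver admits a hermitian
metric solving the moment map equation exactly when it is a direct sum of
stable ones. Here the moment map equation is the last one in (\ref{first}),
and stability means that every proper nonzero graded submodule has a larger
mean degree than the whole. So each stable graded module gives an irreducible
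solution, and all arise in this way.

Call the solution {\it rigid} if, for matrices $W_a$ of weight zero,
\be
[\bar Z_a,W_b]=[\bar Z_b,W_a]~~\mbox{for all }a,b
~~~\Longrightarrow~~~ W_a=t_a+[\xi,\bar Z_a]
\label{rigid}
\ee
for some numbers $t_a$ and some matrix $\xi$.

\medskip\noindent
{\it Every irreducible solution of (\ref{first}) solves the equations of
motion, has action $\bar S=-\frac12\tr H^2$, and has no negative modes. If it
is rigid, it is a local minimum of the full action.}
\medskip

Denote the adjoint action by a hat. For any configuration and any hermitian
$X$ we have $2\,\tr XM=\la Z,\hat XZ\ra$. With (\ref{K}) this gives the
identity
\be
2S+\tr H^2=\|M-H\|^2+\sum_{a<b}\|[Z_a,Z_b]\|^2
+\la Z,(\hat D_0^2-2\hat D_0+\hat H)Z\ra .
\label{id}
\ee
The right-hand side vanishes at the solution, which gives $\bar S$.

Take a configuration at a small distance $\varepsilon$ from the solution, and
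translate it so that all matrices are traceless. By the inverse function
theorem, a unitary transformation $1+O(\varepsilon)$ brings $D_0$ to the form
$H+\eta$, with $[H,\eta]=0$ and $\eta=O(\varepsilon)$. On matrices of weight
$m$ the operator in the last term of (\ref{id}) is
\be
m(m-1)+2(m-1)\hat\eta+\hat\eta^2 .
\ee
This is nonnegative for $m=1$ and at least $-2\hat\eta$ for $m=0$. For all
other $m$ it is at least $1$, once the operator norm of $\hat\eta$ is below
$1/4$. So
\be
2(S-\bar S)\ \ge\ R-2\la Z^{(0)},\hat\eta Z^{(0)}\ra ,
\label{R}
\ee
where
\be
R=\|M-H\|^2+\sum_{a<b}\|[Z_a,Z_b]\|^2+\sum_{m\ne0,1}\|Z^{(m)}\|^2\ \ge\ 0 .
\ee
Since $Z^{(0)}=O(\varepsilon)$, we have $S-\bar S\ge-O(\varepsilon^3)$. The
solution is therefore stationary and has no negative modes.

Now assume rigidity. On traceless $W_a$ of weight zero consider the linear map
\be
W\ \mapsto\ \Big(\ \sum_a[W_a,\bar Z_a^\dagger]~,~~
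[\bar Z_a,W_b]-[\bar Z_b,W_a]\ \Big) .
\label{map}
\ee
An element of its kernel has $W_a=[\xi,\bar Z_a]$ by (\ref{rigid}), and then
$\|W\|^2=\la\xi,\sum_a[W_a,\bar Z_a^\dagger]\ra=0$. The map is thus injective.
It keeps a uniform lower bound when $\bar Z$ is replaced by the nearby
$Z^{(1)}$.

Apply this perturbed map to $W=Z^{(0)}$. The first entry is the weight $-1$
part of $2(M-H)$, and the second is the weight $1$ part of $[Z_a,Z_b]$, up to
terms that contain a factor $Z^{(m)}$ or its adjoint with $m\ne0,1$. All of
these are $O(\sqrt R)$, so $\|Z^{(0)}\|^2=O(R)$. Then (\ref{R}) gives
$2(S-\bar S)\ge(1-O(\varepsilon))R\ge0$, and the solution is a local minimum.

For an example take $n\ge4$ and four oscillators
$\phi_1,\phi_2,\chi_1,\chi_2$, restricted to the states with $L\ge1$ quanta in
total. Label four of the $Z_a$ by pairs $i,j=1,2$, set the others to zero, and
define
\be
D_0=\tfrac12(\phi^\dagger\phi-\chi^\dagger\chi) ~,~~~~
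Z_{ij}=\tfrac1{\sqrt2}\,\phi_i^\dagger\chi_j ~,~~~~ N=\binom{L+3}{3} .
\label{cp3}
\ee
We have
$[Z_{ij},Z_{ij}^\dagger]=\frac12(\phi_i^\dagger\phi_i-\chi_j^\dagger\chi_j)$,
with no sum, and (\ref{first}) follows. These matrices generate the $L$-th
symmetric representation of $SU(4)$, so the solution is irreducible. It is not
a sphere, since the four $Z_{ij}$ are traceless and linearly independent. In
the appendix we show that it is rigid. Hence {\it in every odd dimension
$d\ge9$, the configuration (\ref{cp3}) is a vacuum for every $L\ge1$.} Its
action is
\be
\bar S=-\frac12\sum_{q=0}^L(q+1)(L-q+1)\Big(q-\frac L2\Big)^2
=-\frac{NL(L+4)}{40} .
\ee
It is a fuzzy $\mathbb{CP}^3$ projected to $\mathbb R^9$. The matrices obey the
conifold equation $Z_{11}Z_{22}=Z_{12}Z_{21}$, and at large $L$ they describe
the six-dimensional suspension of the base of the conifold.

We remark that equations of the type (\ref{first}) occur for instantons on
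Calabi-Yau cones \cite{LPS}. Projected coadjoint orbits of $SU(3)$ were found
as solutions of a model with a different cubic term in \cite{SZ}, and their
stability was studied through first-order equations in \cite{SS}. We have not
shown that the solutions of (\ref{first}) and their translated sums exhaust
the vacua for $d>3$. By (\ref{bound}), however, any vacuum other than
(\ref{gs}) lies strictly above it.

\vskip 0.3in
\centerline{\bf Appendix}
\vskip 0.2in

We verify (\ref{rigid}) for the solution (\ref{cp3}). The $\bar Z_{ij}$
represent the abelian subalgebra $\mathfrak n\subset sl(4)$ formed by the
upper right $2\times2$ block. Let $\mathfrak l$ be the block diagonal
subalgebra. The matrix $H$ represents its central element
$\frac12{\rm diag}(1,1,-1,-1)$. Under the adjoint action of $sl(4)$ the
$N\times N$ matrices decompose as
\be
\bigoplus_{l=0}^L V_l ,
\ee
where $V_l$ has highest weight $\mu_l=(l,0,0,-l)$ and $V_0$ consists of the
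multiples of the identity.

Take first $n=4$. The hypothesis of (\ref{rigid}) says that $W$ is a
one-cocycle of $\mathfrak n$ with values in the matrices, and the tuples
$[\xi,\bar Z_a]$ are the coboundaries. Since $\mathfrak n$ has weight one, a
cochain whose values have weight zero has $H$-eigenvalue $-1$.

Kostant's theorem \cite{K61}, in degrees zero and one, states that
$H^0(\mathfrak n,V_l)$ and $H^1(\mathfrak n,V_l)$ are irreducible
$\mathfrak l$-modules, with highest weights
\be
\mu_l ~~~~{\rm and}~~~~ s_\beta(\mu_l+\rho)-\rho=s_\beta\mu_l-\beta
\ee
respectively. Here $\rho$ is the Weyl vector, $\beta=(0,1,-1,0)$ is the only
simple root not in $\mathfrak l$, and $s_\beta$ is the reflection exchanging
the two middle entries. Since $s_\beta\mu_l=\mu_l$, the central element $H$
acts as $l$ on $H^0(\mathfrak n,V_l)$ and as $l-1$ on $H^1(\mathfrak n,V_l)$.
The eigenvalue $-1$ occurs in $H^1$ only for $l=0$. So the components of $W$
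with $l\ge1$ are coboundaries, and the $l=0$ component consists of numbers
$t_a$. This is (\ref{rigid}).

For $n>4$ the same argument applies to the first four $W_a$. For $b>4$ we have
$\bar Z_b=0$, and the hypothesis says that $W_b$ commutes with $\mathfrak n$.
It is then an element of $\bigoplus_lH^0(\mathfrak n,V_l)$ of weight zero,
which forces $l=0$. So $W_b$ is a number, as (\ref{rigid}) requires.

\end{document}
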